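# Steep exponential potentials with a field-dependent kinetic coupling: exact inflationary histories, a stable exit and a single-field supergravity embedding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Present data exclude the exponential potential, both for a minimally coupled inflaton and for a constant kinetic coupling to the Einstein tensor. We let this coupling depend on the inflaton and study the exact equations. For every slope $\lambda>\sqrt2$, however large, we show that every slow-roll expansion history is an exact solution for a suitable coupling. The solution then leaves inflation, with no ghost and with squared sound speed above $0.9$ at all times. The whole observationally favoured region of the $(n_s,r)$ plane is reached. We also give a closed-form coupling for which a stable exit is proved for an open set of initial data. Finally, we embed all these models in new-minimal supergravity. The scalar partner of the inflaton, which turns out to be light in the earlier embedding, is made heavy by a second vector multiplet.

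## I. Introduction

The combination of Planck, SPT, ACT and BICEP/Keck data gives $n_s=0.9682\pm0.0032$ and $r<0.034$. Adding DESI moves the spectral index to $0.9728\pm0.0029$ [1]. These values are difficult to obtain from exponential potentials, which are common in string compactifications and are usually too steep to inflate.

A kinetic coupling to the Einstein tensor enhances the friction [2] and lets a steep exponential potential inflate for a finite time [3]. Dalianis and Farakos [4] showed that, for a constant coupling and to leading order in slow roll, this model maps onto quadratic chaotic inflation. They also embedded it in new-minimal supergravity. Its prediction for $r$ is now excluded. Moreover, the constant coupling is known to allow gradient instabilities outside slow roll [5,6].

The work closest to ours is that of Dalianis, Karydas and Papantonopoulos [7], who made the coupling field dependent. For the exponential potential they obtained a one-parameter line of slow-roll predictions. They found that the instabilities are ameliorated, but explicitly left open whether they are absent. A field-dependent coupling has recently been used to fit the ACT data with other potentials [8], and potentials have been reconstructed in slow roll at constant coupling [9].

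In this Letter we obtain three results, each valid for every slope $\lambda>\sqrt2$.

1. The leading-order correspondence with one model [4] is replaced by an exact correspondence with every slow-roll expansion history. The solution is free of ghost and gradient instabilities during inflation, through its end and forever after (Sec. V).
2. For a closed-form coupling that fits the data, a stable exit occurs for all initial data below an explicit energy (Sec. III).
3. All these models have a supergravity embedding in which the inflaton is the only light scalar during inflation (Sec. IV).

The statements on the background and on stability use no approximation. The values of $n_s$ and $r$ are computed to leading order in slow roll. We set $M_P=1$.

## II. Minimal and constant couplings

The potential is
$$V=V_0\,e^{-\lambda\phi},\qquad \lambda>\sqrt2. \tag{1}$$
With minimal coupling the power-law solution has $-\dot H/H^2=\lambda^2/2$, so it inflates only for smaller slopes. It then predicts $r=8(1-n_s)\simeq0.24$ and never stops inflating.

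With a constant kinetic coupling in the high friction limit, and $N_*$ e-folds before the end of inflation, one finds [3,4]
$$1-n_s=\frac{4}{2N_*+1},\qquad r=\frac{16}{2N_*+1}. \tag{2}$$
Thus $r>0.11$ for $N_*\le70$. The exponential coupling of Ref. [7] gives $1-n_s=1/N_*+r/8$. For $N_*=60$ the bound on $r$ then requires $n_s>0.979$, above the measured values.

## III. Inflaton with a field-dependent kinetic coupling

We keep the potential (1) and consider
$$\mathcal L=\sqrt{-g}\left[\frac12R-\frac12\big(g^{\mu\nu}-F(\phi)G^{\mu\nu}\big)\partial_\mu\phi\,\partial_\nu\phi-V\right],\qquad F>0. \tag{3}$$
In a flat FLRW background the scalar equation is [7]
$$(1+3FH^2)\ddot\phi+3H\dot\phi\,(1+3FH^2+2F\dot H)+\tfrac32F_\phi H^2\dot\phi^2=\lambda V. \tag{4}$$
A prime will denote $d/dN$, where $N=\ln a$. We define $\epsilon=-H'/H$, $\ell=\sqrt2\lambda>2$ and
$$x=\tfrac12F\dot\phi^2,\quad \sigma=s^2=\tfrac12\phi'^2,\quad y=3FH^2=\frac{3x}{\sigma},\quad U=\frac V{H^2},\quad T=\sigma+3x, \tag{5}$$
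with $s\ge0$. High friction means $y\gg1$. The two Einstein equations, Eqs. (2.7) and (2.8) of Ref. [7], become
$$U=3-9x-\sigma,\qquad (1-x)\,\epsilon+x'=T. \tag{6}$$
By the Bianchi identity they imply (4) wherever $\dot\phi\neq0$. Since $U>0$, we always have $x<1/3$ and $s<\sqrt3$. The definition of $U$ gives $U'=U(2\epsilon-\lambda\phi')$, that is,
$$\sigma'=U(\lambda\phi'-2\epsilon)-9x'. \tag{7}$$
It also follows from (6) that $h=(1-x)H$ never increases:
$$\frac{h'}{h}=-\frac{T}{1-x},\qquad 3h^2-V=H^2(T+3x^2). \tag{8}$$

The quadratic action of the curvature perturbation is $\int d^4x\,a^3Q_s[\dot\zeta^2-c_s^2(\partial\zeta)^2/a^2]$. Its coefficients are known for all Horndeski theories [10], and are given for (3) in Eqs. (3.2) and (3.3) of Ref. [7]. Eliminating $\dot H$ with (6), they read
$$Q_s=\frac{(1-x)\Delta}{(1-3x)^2},\qquad c_s^2=\frac1\Delta\left[(1-3x)\Big(T+\frac{4x^2}{1-x}\Big)+6xx'\right], \tag{9}$$
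where $\Delta=(1-x)\sigma+3x(1+3x)$. The tensor modes have kinetic coefficient proportional to $1-x$ and squared speed $c_t^2=(1+x)/(1-x)$.

Hence the tensor modes are stable, and $Q_s>0$ whenever $\dot\phi\ne0$. The only danger is a rapid decrease of $x$. Since $(1-x)T\le\Delta\le(1+3x)T$, for any $\vartheta<1$ we have the criterion
$$-6xx'\le\vartheta\,(1-3x)T\quad\Longrightarrow\quad c_s^2\ge(1-\vartheta)\,\frac{1-3x}{1+3x}. \tag{10}$$

### A. A coupling with a pole

Let $\omega=1-e^{-\lambda\phi}$ for $\phi>0$, and take
$$F=\frac1{V_0}\Big(\frac b\omega\Big)^p,\qquad p\ge2,\qquad 0<b\le\frac1{16(p-1)^2\lambda^2}. \tag{11}$$
In particular $b<1/32$. We shall prove the following.

*Every expanding solution that starts with $3h^2\le V_0$ exists at all later times and has $c_s^2>1/6$. Its number of inflationary e-folds diverges as the initial $\omega$ tends to zero. At late times $y\to0$ and $\epsilon\to\min(\lambda^2/2,3)>1$.*

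The condition allows either sign of $\dot\phi$ and includes every start from rest.

*Bounds on the velocity.* By (8) the condition $3h^2\le V_0$ is preserved. Then $V=V_0(1-\omega)\ge3h^2(1-\omega)$, and (8) gives $H^2T\le3h^2\omega$. Using $h\le H$ or $3h^2\le V_0$, we obtain respectively
$$T\le3\omega,\qquad \tfrac12\dot\phi^2\le V_0\,\omega. \tag{12}$$
Therefore $x\le\min[\omega,\ \omega(b/\omega)^p]\le b$.

The field cannot reach the pole, because $V\le3h^2$ and $h$ is strictly decreasing. The equations can always be solved for $\ddot\phi$ and $\dot H$, since their determinant is proportional to $1-x+y(1+3x)>0$. As $H$ and $\dot\phi$ are bounded, the solution exists at all later times.

*The sound speed.* Put $\kappa=-F_\phi/F=p\lambda V/(V_0\omega)$. From $\sigma=x/(FH^2)$ we have $\sigma'/\sigma=x'/x+\kappa\phi'+2\epsilon$. Inserting this in (7) and eliminating $\epsilon$ with (6) gives
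$$\Delta\,x'=x\big[(1-x)\,\phi'\,(\lambda U-\kappa\sigma)-6(1-3x)T\big]. \tag{13}$$
The second bound in (12) says that $0\le\kappa\sigma\le p\lambda U$. Thus $|\lambda U-\kappa\sigma|\le3(p-1)\lambda(1-3x)$, and
$$|x'|\le(1-3x)\left[3\sqrt2\,(p-1)\lambda\,\frac{sx}{T}+\frac{6x}{1-x}\right]. \tag{14}$$
Maximizing over $s$ with $T=s^2+3x$ gives $sx/T\le\sqrt{x/12}$ and $sx^2/T^2\le\sqrt x/16$. Also $x\le T/3$, and $(p-1)\lambda\sqrt x\le1/4$ by (11). We conclude that
$$|x'|\le\sqrt{\tfrac32}\,(p-1)\lambda\sqrt x+6x<\tfrac12, \tag{15}$$
$$\frac{6x|x'|}{(1-3x)T}\le\frac{9\sqrt2}{8}(p-1)\lambda\sqrt x+\frac{12x}{1-x}<0.79 .$$
The criterion (10) now gives $c_s^2>0.21\times29/35>1/6$.

*The duration of inflation.* As long as $\omega\le b$, Eqs. (6), (12) and (15) give $\epsilon<0.62$, so the expansion accelerates. Since $y\ge FV$, we have $\sigma=T/(1+y)\le3\omega/(FV)$. Hence
$$|\omega'|\le\sqrt6\,\lambda\,b^{-p/2}\,\omega^{(p+1)/2}.$$
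The integral of $\omega^{-(p+1)/2}$ diverges at zero, and so does the number of e-folds needed to reach $\omega=b$.

### B. Inflation terminates

We first record a fact that holds for any $F$. *If $\phi'>0$ at large $N$ and $(x+|x'|)/s\to0$ as $N\to\infty$, then*
$$\epsilon\to\min(\lambda^2/2,\,3),\qquad y\to0. \tag{16}$$

Indeed, $\lambda\phi'=\ell s$, and (6) gives $\epsilon=s^2+o(s)$. Equation (7) becomes
$$s'=(3-s^2)(\ell/2-s)+o(1).$$
Away from its zeros the right-hand side has a definite sign at large $N$, so $s$ converges to $\ell/2$ or to $\sqrt3$. If $\ell/2\ge\sqrt3$, the limit is $\sqrt3$. If $\ell/2<\sqrt3$, the limit $\sqrt3$ is impossible, because it would give $U\to0$ together with $U'/U\to6-\sqrt3\,\ell>0$. Finally $y=3x/s^2\to0$, which proves (16).

We apply this to the coupling (11). By (4), $\ddot\phi>0$ whenever $\dot\phi=0$, so the field turns at most once. Suppose it tended to a finite value. By (8), $\dot h\le-\dot\phi^2/2$, so $\dot\phi$ is square integrable. Since $\ddot\phi$ is bounded, $\dot\phi\to0$, and (4) would then give $\ddot\phi$ a positive limit. This is a contradiction. Therefore $\phi\to\infty$, and $N\to\infty$ because $|\phi'|<\sqrt6$.

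If $h$ had a positive limit, then $U\to0$ and $T\ge(3-U)/3\to1$, in contradiction with (8). Thus $H\to0$. As $F$ tends to a constant, $y\to0$ and $\sqrt x=s\sqrt{y/3}=o(s)$. By (15) the hypothesis of (16) holds, and the proof is complete.

For $\lambda^2\ge6$ the final state is kination.

### C. The predicted values for the inflationary observables

As $\omega\to0$, the bounds (12) and (15) force $\epsilon$, $x$ and $3-U$ to zero. Equation (4) then reduces to that of a minimally coupled field $\chi$ with
$$d\chi=\sqrt{1+FV}\,d\phi. \tag{17}$$
This is the map of Refs. [4,11] with a field-dependent $F$. The usual slow-roll attractor therefore applies.

*The spectral index.* For $\omega\ll b$ we have $\epsilon\simeq\lambda^2\omega^p/(2b^p)$ and $\omega'\simeq2\epsilon$. Integration gives, to leading order,
$$N_*\simeq\frac{b^p}{(p-1)\lambda^2\omega_*^{\,p-1}},\qquad n_s\simeq1-\frac{p}{(p-1)N_*}. \tag{18}$$
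For $N_*=60$ and $p=2,\ 5/2,\ 3$ we find $n_s=0.967,\ 0.972,\ 0.975$. The first two lie within one standard deviation of the results of Ref. [1] without and with DESI, respectively.

*The tensor-to-scalar ratio.* We obtain
$$r\simeq16\epsilon\simeq\frac{8\,\omega_*}{(p-1)N_*}, \tag{19}$$
far below the present bound. For $p=2$ this is $r\simeq8b^2/(\lambda N_*)^2\lesssim10^{-6}$. The scalar amplitude is fixed by $V_0$.

Equations (18) and (19) are the known predictions of pole inflation [12], which has been combined with exponential potentials at minimal coupling [13]. What is new here is the control of the exact evolution when the pole multiplies the Einstein tensor.

## IV. Effective supergravity description

We now show the following.

*For every smooth $F>0$, the theory (3) is a consistent truncation of a new-minimal supergravity with one chiral and two abelian vector multiplets. On every solution with $x\le1/32$ and $x'\ge-1/2$, the partner of the inflaton has positive kinetic, gradient and mass terms. Its mass during inflation can be made arbitrarily larger than $H$.*

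We use the conventions of Ref. [14]. Let $Z$ be a chiral superfield of zero R-charge, with scalar component $z=\phi+i\beta$ and auxiliary field $\mathcal F$. The gravitational auxiliary fields are the vector $A_a$ and a two-form with dual field strength $\mathcal H^a$. The superspace Lagrangian is
$$\begin{aligned}\mathcal L={}&\int d^4\theta\,E\left[-2V_{\rm R}+\tfrac12\bar ZZ+2\xi V^1\right]\\&+\left[\,i\int d^4\theta\,E\,\mathcal K_Z\,E^a\nabla_aZ+\frac14\int d^2\theta\,\mathcal E\,f_{AB}(Z)\,W^AW^B+c.c.\right].\end{aligned} \tag{20}$$
Here $V_{\rm R}$ is the R-symmetry gauge multiplet and $E^a$ is the Einstein multiplet. The vector multiplets $V^A$, $A=1,2$, have field strengths $W^A$, and $\mathcal K(Z,\bar Z)$ is real.

*The kinetic coupling.* For $\mathcal K=|w(Z)|^2$ with $w$ holomorphic, the derivative term was computed by Farakos, Germani, Kehagias and Saridakis; see Eqs. (4.14), (4.21) and (4.22) of Ref. [15]. Its bosonic part has the form
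$$\mathcal K_{z\bar z}\left[G^{ab}\partial_az\,\partial_b\bar z+2|\mathcal F|^2\mathcal H^aA_a\right]+\mathcal H^aJ_a, \tag{21}$$
where $J_a$ is linear in the derivatives of $\mathcal K$ and does not contain $A_a$.

This result extends to any smooth real $\mathcal K$. Every real polynomial in $z,\bar z$ is a real linear combination of functions $|w|^2$, so (21) holds for polynomials. The Euler–Lagrange expressions depend only on finitely many derivatives of $\mathcal K$ at a point, and these can always be matched by a polynomial.

We choose $\mathcal K$ to depend only on $\phi$, with $\mathcal K_{z\bar z}=F(\phi)/2$. The only other term containing $A_a$ is $2\mathcal H^aA_a$, from pure supergravity. The $A_a$ equation is therefore
$$(1+\mathcal K_{z\bar z}|\mathcal F|^2)\,\mathcal H^a=0,$$
and so $\mathcal H^a=0$. The two-form equation fixes $A_a$, which drops out of the other equations, and $\mathcal F=0$. Eliminating the D-terms as in Ref. [14] leaves
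$$e^{-1}\mathcal L=\tfrac12R-\tfrac12\big(g^{ab}-F(\phi)G^{ab}\big)\partial_az\,\partial_b\bar z-\tfrac12\xi^2\big[({\rm Re}f)^{-1}\big]^{11}, \tag{22}$$
plus the standard terms quadratic in the gauge field strengths.

*The potential.* We take
$$f_{11}=\frac{\xi^2}{2V_0}e^{\lambda z},\qquad f_{22}=1,\qquad f_{12}=\frac{i\xi}{\sqrt2}\,\gamma(z). \tag{23}$$
The function $\gamma$ is holomorphic near the real axis and real on it. For a constant $\nu>0$ we require
$$\nu^2F\le2\gamma_\phi^2\le2\nu^2F.$$
If $F$ is analytic, as in (11), we set $\gamma_\phi=\nu\sqrt{F/2}$. Otherwise such a $\gamma$ exists by Whitney's theorem, which approximates a continuous function by an analytic one within any positive continuous error [16]. The potential in (22) is
$$\mathcal V=\frac{V(\phi)}{\cos\lambda\beta-V(\phi)\,({\rm Im}\,\gamma)^2}. \tag{24}$$
The matrix ${\rm Re}f$ is positive definite in a neighbourhood of $\beta=0$. The potential is even in $\beta$, so setting $\beta$ and the gauge fields to zero is consistent and gives exactly (3). For the same reason $\beta$ decouples from the other linear perturbations.

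*The mass of the imaginary field.* The quadratic Lagrangian of $\beta$ is
$$\frac{a^3}2\left[(1+y)\dot\beta^2-\Big(1+\frac y3(3-2\epsilon)\Big)\frac{(\partial\beta)^2}{a^2}-V\big(\lambda^2+2V\gamma_\phi^2\big)\beta^2\right]. \tag{25}$$
By (6), the gradient coefficient multiplied by $1-x$ equals $1-2x+(x/\sigma)(U+2x')$. If $\sigma\le1$, then $U>1$ and the last term is positive. If $\sigma>1$, that term is at least $-x$. The gradient coefficient is thus always positive.

The mass is the ratio of the last coefficient in (25) to the first. Using $FV=yU/3$ and $U\le3$, we find for $\nu\ge\lambda$
$$\frac{m_\beta^2}{H^2}\ge\frac{U\,(\lambda^2+\nu^2Uy/3)}{1+y}\ge\frac{\lambda^2U^2}{3}. \tag{26}$$
In slow roll $U\simeq3$, so $m_\beta^2\gtrsim3\lambda^2H^2>6H^2$. At high friction $m_\beta^2\gtrsim3\nu^2H^2$, where $\nu$ is free. This proves the statement.

*The need for the second multiplet.* With one vector multiplet, $1/\mathcal V\propto{\rm Re}f$ is harmonic. It is therefore determined by its value and normal derivative on the line $\beta=0$. An exponential valley along that line forces $\mathcal V=V/\cos\lambda\beta$, which is the potential of Ref. [4]. Equation (25) with $\gamma=0$ then gives
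$$m_\beta^2=\frac{\lambda^2V}{1+y}\simeq6\epsilon H^2. \tag{27}$$
The value $3\lambda^2H^2$ quoted in Ref. [4] omits the normalization $1+y$, so the partner in that model is light. For kinetic terms that are independent of $\beta$, two vector multiplets are thus the minimum.

## V. Comparison to the minimally coupled models

### A. Exact correspondence between the expansion histories

Let $H_0(N)$, $N\le0$, be any smooth Hubble rate such that
$$0<\epsilon_0\equiv-\frac{H_0'}{H_0}<\frac1{50},\qquad |\eta_0|<\frac14,\qquad \eta_0\equiv\frac{\epsilon_0'}{\epsilon_0}. \tag{28}$$
It is the history of a minimally coupled field with $\chi'=\sqrt{2\epsilon_0}$ and potential $(3-\epsilon_0)H_0^2$. Our main result is the following.

*For every $\lambda>\sqrt2$ there is a smooth coupling $F>0$, and a solution of (3) defined for all real $N$, such that:*

*(a) $H(N)=H_0(N)$ exactly for $N\le-1$;*

*(b) $Q_s>0$ and $c_s^2>0.9$ for all $N$;*

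*(c) $x\to0$, $y\to0$ and $\epsilon\to\min(\lambda^2/2,3)>1$ as $N\to\infty$.*

The idea is to control $x$, which governs stability, and to let the ordinary kinetic energy $\sigma$ end inflation.

*The auxiliary system.* Extend $\epsilon_0$ smoothly to $N>0$, keeping the bounds (28), so that $\epsilon_0\to0$ as $N\to\infty$. Choose a smooth function $0\le\rho(N)\le1$ that equals $1$ for $N\le-1$ and $0$ for $N\ge-3/4$. Consider
$$\begin{aligned}x'&=\rho\,\big[(3+\epsilon_0)x+\sigma-\epsilon_0\big]+(1-\rho)\,\eta_0\,x,\\ \sigma'&=U(\ell s-2\epsilon)-9x',\end{aligned} \tag{29}$$
where $U$ and $\epsilon$ are defined by (6). The initial data are $x(0)=\epsilon_0(0)/3$ and $s(0)=1/4$. Note that $\epsilon=\epsilon_0$ identically where $\rho=1$, and that $x=\epsilon_0/3$ for $N\ge-3/4$.

*The exit.* Let $N\ge-3/4$ and $s_+=4\epsilon_0/\ell$. For $s_+\le s\le1/4$ we have
$$\sigma\le\frac{\ell s}8,\qquad \epsilon_0\le\frac{\ell s}4,\qquad |x'|\le\frac{\epsilon_0}{12},\qquad U>2.87 .$$
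Consequently
$$2\epsilon\le\frac{150}{149}\Big(2\sigma+\frac{13}6\epsilon_0\Big)<0.8\,\ell s,\qquad \sigma'>\Big(0.574-\frac3{16}\Big)\ell s>\frac{\ell s}3. \tag{30}$$
Thus $s'>\ell/6>1/3$ in this range, whereas $|s_+'|<1/100$.

Forward in time, $s$ therefore stays above $1/4$. The equation $U'=U(2\epsilon-\ell s)$ keeps $U$ positive, so $s<\sqrt3$ and the solution exists for all $N>0$.

Backward in time, $s$ falls below $s_+$ before $N=-3/4$ and cannot cross back. It cannot reach zero either, since at $s=0$ we have $\sigma'=-2U\epsilon-9x'<0$.

*The inflationary stage.* Write $3x=\epsilon_0(1+\delta)$. At $N=-3/4$ the solution lies in the region
$$|\delta|\le\tfrac14,\qquad 0<s\le s_+. \tag{31}$$
We show that it stays there at all earlier times. In this region
$$\frac{\epsilon_0}4\le x\le\frac{5\epsilon_0}{12}<\frac1{120},\qquad \sigma\le4\epsilon_0^2<0.08\,\epsilon_0,\qquad U>2.92 .$$
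The square bracket in (29) equals $\epsilon_0(\delta+q)$, where $q=x+\sigma/\epsilon_0$ lies between $0$ and $0.09$. Furthermore, $\epsilon$ is a convex combination of $\epsilon_0$ and $(T-\eta_0x)/(1-x)$. Hence
$$-\tfrac14\epsilon_0\le x'\le0.34\,\epsilon_0,\qquad 0.68\,\epsilon_0\le\epsilon\le1.45\,\epsilon_0. \tag{32}$$
We now examine the boundaries of (31).

- The first equation in (29) gives $\delta'=\rho\,[3(\delta+q)-(1+\delta)\eta_0]$. The bracket is positive at $\delta=1/4$ and negative at $\delta=-1/4$.
- At $s=s_+$ we have $\sigma'\ge(2.92\times1.1-3.06)\epsilon_0>0.15\,\epsilon_0$, while $(s_+^2)'=2\eta_0s_+^2<0.04\,\epsilon_0$.
- At $s=0$ we have $\sigma'\le(-2\times2.92\times0.68+2.25)\epsilon_0<0$.

No boundary can be crossed backward in time. On every bounded interval of $N$ the variable $s$ stays away from zero, so the solution exists for all $N<0$.

*The coupling.* Define
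$$\phi(N)=\phi_0+\sqrt2\int_0^Ns\,dN,\qquad H^2=\frac{V(\phi)}U,\qquad F=\frac x{\sigma H^2}. \tag{33}$$
Since $s>0$, this defines a smooth positive function $F(\phi)$ on an interval $(\phi_-,\infty)$. From $U'=U(2\epsilon-\lambda\phi')$ we obtain $-H'/H=\epsilon$. All the quantities therefore have the meaning given in (5), and they satisfy both equations (6). We have constructed an exact solution of (3).

For $N\le-1$ we have $\epsilon=\epsilon_0$, so $H/H_0$ is constant. It is set to one by the choice of $\phi_0$, which proves (a).

At all times $0<x<1/120$ and $x'\ge-x$, so that $-6xx'\le2xT$. The criterion (10) applies with $\vartheta=2x/(1-3x)<0.018$ and proves (b).

Finally, $x,x'\to0$ while $s>1/4$, so (16) proves (c). The solution also satisfies the hypotheses of Sec. IV and is therefore a solution of the supergravity theory.

### B. Similarities

During inflation the friction is high, since (31) gives $y\ge3\lambda^2/(32\epsilon_0)$. The solution is an attractor there. The non-constant superhorizon mode obeys $\zeta'\propto1/(a^3HQ_s)$, and $Q_s\ge3x\ge3\epsilon_0/4$. By (28) this mode decays at least as fast as $e^{-2.7N}$.

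For $N\le-1$ the first equation in (29) relaxes backward in time at the rate $3+\epsilon_0$, and $\sigma\le4\epsilon_0^2$. A few e-folds before the exit we thus have
$$x=\tfrac13\epsilon_0\,[1+O(\epsilon_0,\eta_0)].$$
The corrections also vary slowly. Differentiating the second equation gives $\sigma''=\Gamma\sigma'+O(|x'|+|\epsilon_0'|)$ with $\Gamma>\lambda^2/(2\epsilon_0)$. Hence $\sigma'$ relaxes backward to a value smaller than $|x'|+|\epsilon_0'|$ by a factor of order $\epsilon_0$. Differentiating the first equation then gives $x'\simeq\epsilon_0'/3$.

By (9), $Q_s\simeq\epsilon_0$ and $c_s\simeq c_t\simeq1$. To leading order in slow roll the two theories have the same spectra,
$$n_s-1=-2\epsilon_0-\eta_0,\qquad r=16\epsilon_0. \tag{34}$$

As an example, place the pivot scale at $N=-60$ and choose
$$\epsilon_0=\frac r{16}\,e^{\eta_0(N+60)},\qquad \eta_0=1-n_s-\frac r8. \tag{35}$$
The bounds (28) hold for all $0.96\le n_s\le0.99$ and $0<r\le0.034$. Every exponential potential with $\lambda>\sqrt2$ therefore reaches this entire region, including values of $r$ accessible to forthcoming experiments.

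### C. Differences and potential observational signatures

*The post-inflationary era.* The final equation of state is set by the slope, $w=\min(\lambda^2/3-1,\,1)$, and not by the minimally coupled model whose history was reproduced. The consequences of kination for $N_*$ and for relic gravitational waves are those discussed in Ref. [4].

*Tensor modes.* During inflation $c_t^2-1\simeq2\epsilon_0/3$. The quadratic actions of the two theories thus differ at the next order in slow roll, even though their scale factors coincide. At late times $c_t\to1$.

*Gauge fields.* The function $f_{12}$ produces a parity-odd mixing of the two vectors. Its squared strength in Hubble units is $V\gamma_\phi^2\phi'^2\le6\nu^2x$. For $\nu^2x\ll1$ it is negligible inside the horizon, which is compatible with a heavy $\beta$.

## VI. Conclusions

We have shown that an exponential potential of any slope $\lambda>\sqrt2$, kinetically coupled to the Einstein tensor through a suitable function of the inflaton, reproduces exactly any slow-roll expansion history. It then leaves inflation without ghost or gradient instabilities. The closed-form coupling (11) gives $n_s\simeq1-p/[(p-1)N_*]$ and a small $r$, with a stable exit for an open set of initial data. All these models can be embedded in new-minimal supergravity with a heavy partner, using kinetic mixing between two vector multiplets.

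The analysis is classical, linear in the perturbations and restricted to the bosonic sector. It does not include reheating. The coupling function is an input, and in the general construction it varies rapidly near the exit. Its microscopic origin and its radiative stability remain open questions.
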